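\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Stable Matching Games: A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gale and Shapley showed that every marriage market has a stable matching. Garrido-Lucero and Laraki let each couple play a strategic game, and proved that a pairwise stable allocation exists when the admissible strategy profiles form compact sets and the payoffs are continuous. They analyse an approximate auction algorithm and then pass to the limit. We prove their theorem in two paragraphs, assuming only upper semicontinuity. If every individually rational allocation were blocked, finitely many contracts would do all the blocking, and an exchange argument of Sotomayor shows this to be impossible. No algorithm, approximation, tie-breaking rule or earlier existence theorem is used. Existence with and without commitment follows at once. One further maximization gives renegotiation proof allocations for potential, strictly competitive and infinitely repeated games.
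\end{abstract}

\section{Introduction}

\subsection{Literature review}

In the marriage problem of Gale and Shapley (1962), each member of two finite sets ranks the members of the other set. A matching is \emph{stable} if no two agents prefer each other to their assigned partners, and the deferred-acceptance algorithm always finds one. Sotomayor (1996) gave a proof without an algorithm. She called a matching \emph{simple} if, in every blocking pair, the agent from a designated side is single. She then showed that a simple matching which is Pareto-optimal among simple matchings for the other side is stable. Fleiner (2003) and Danilov and Shamkanov (2025) obtain stability from Tarski's fixed-point theorem, and Danilov (2025) compares the various proofs. These arguments rely on agents being able to choose from the sets of offers they face. With a continuum of contracts, such a set may have no best element.

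Monetary transfers are the classical source of such a continuum. Shapley and Shubik (1971) treated quasi-linear utilities by linear programming. Kaneko (1982) and Quinzii (1984) went beyond quasi-linearity using Scarf's theorem on balanced games. Demange and Gale (1985) and Alkan and Gale (1990) studied the core of the resulting markets.

The most elementary existence proofs known to us go through discrete approximations. Crawford and Knoer (1981) and Kelso and Crawford (1982) run an adjustment process on a salary grid, and use compactness to show that an empty core would persist on a fine enough grid. For general contract spaces, one can solve the finite markets given by initial segments of a dense sequence of contracts, extract a convergent subsequence, and verify that its limit is stable. Greinecker and Vocke (2026), adapting Greinecker and Kah (2021), do this for large economies. Gonczarowski, Kominers and Shorrer (2019) pass from finite to infinite markets by logical compactness.

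Garrido-Lucero and Laraki (2020), henceforth GL, introduced \emph{matching games}, in which a contract is a strategy profile of a two-player game. Their Theorem~1 gives a pairwise stable allocation for any compact sets of admissible profiles, and their existence results with and without commitment rest on it. Its proof uses a deferred-acceptance algorithm in which rivals compete in second-price auctions. Two lemmas on the bids show that the output is $\varepsilon$-stable, and a subsequence is then extracted as $\varepsilon\to0$.

\subsection{Contributions}

We give a short, self-contained proof of GL's Theorem~1. The observation behind it is that the contracts need not be approximated at all. The allocations blocked by a given contract form an open set, so a market with no stable allocation hands us a finite set of contracts, as a finite subcover. Sotomayor's argument then applies to that set directly, ties included.

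Compared with GL, this removes the algorithm, the auctions and their lemmas, and the limit. Compared with the approximation proofs, it removes the grid or dense sequence, the argument relating the approximate markets to the true one, and the appeal to deferred acceptance.

Neither ingredient is ours. The exchange argument is Sotomayor's (1996), and the finite subcover is the device by which Bergstrom (1975) and Walker (1977) find maximal elements of acyclic relations. Reducing a hypothetical counterexample to a discrete one is already the plan of Kelso and Crawford (1982). What we contribute is the combination, which we have not seen elsewhere.

Section~\ref{sec:model} presents the model and the complete proof. The remaining sections are consequences. Sections~\ref{sec:nash} and~\ref{sec:commit} treat the models without and with commitment, Section~\ref{sec:reneg} treats renegotiation proofness, and Section~\ref{sec:end} concludes.

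\section{Matching games}\label{sec:model}

Let $D$ be a finite set of doctors and $H$ a finite set of hospitals. Each pair $(d,h)$ has a game $G_{d,h}=(X_d,Y_h,f_{d,h},g_{d,h})$, with real payoffs $f_{d,h}$ for the doctor and $g_{d,h}$ for the hospital. A single doctor $d$ receives $\underline f_d\in\mathbb R$, and a single hospital $h$ receives $\underline g_h\in\mathbb R$. Fix a family $\mathcal C=(C_{d,h})$ of sets $C_{d,h}\subseteq X_d\times Y_h$ of admissible profiles.

\begin{definition}
A \textbf{contract} is a tuple $c=(d,h,x,y)$ with $(x,y)\in C_{d,h}$. It pays $f(c):=f_{d,h}(x,y)$ to its doctor and $g(c):=g_{d,h}(x,y)$ to its hospital. An \textbf{allocation} is a set $\pi$ of contracts in which no agent appears twice. Agents who do not appear are single. We write $f_d(\pi)$ and $g_h(\pi)$ for the resulting payoffs.\footnote{GL also record a strategy for each single agent. It affects no payoff, so we omit it.}
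\end{definition}

\begin{definition}
An allocation $\pi$ is \textbf{individually rational} if $f_d(\pi)\ge\underline f_d$ and $g_h(\pi)\ge\underline g_h$ for all $d$ and $h$. A contract $c$ between $d$ and $h$ \textbf{blocks} $\pi$ if
\[
f(c)>f_d(\pi)\quad\text{and}\quad g(c)>g_h(\pi).
\]
An individually rational allocation that no contract blocks is \textbf{pairwise stable with respect to $\mathcal C$}.
\end{definition}

Thus matched couples must play admissible profiles, and a couple may block its own agreement. GL prove the existence part of the next theorem for non-empty compact sets and continuous payoffs.

\begin{theorem}\label{thm:main}
Suppose that each $C_{d,h}$ is compact and that $f_{d,h}$ and $g_{d,h}$ are upper semicontinuous on it. Then the set of pairwise stable allocations with respect to $\mathcal C$ is non-empty and compact.
\end{theorem}

The proof has two steps. The first reduces a counterexample to finitely many contracts, and the second refutes it.

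\begin{proof}
\textbf{Step 1.} The allocations with a given matching $\mu$ form the compact space $\prod_{(d,h)\in\mu}C_{d,h}$. The space of all allocations is the finite disjoint union of these, so it is compact, and every agent's payoff is upper semicontinuous on it. Hence the individually rational allocations form a compact set, and the allocations blocked by any one contract form an open set. Removing all these open sets leaves the pairwise stable allocations, which therefore form a compact set. Suppose it is empty. Taking a finite subcover, we get a \emph{finite} set $F$ of contracts such that
\begin{equation}\label{eq:cover}
\text{every individually rational allocation is blocked by a contract of }F.
\end{equation}

\textbf{Step 2.} Call an individually rational allocation $\pi\subseteq F$ \emph{simple} if every contract of $F$ that blocks it belongs to a doctor who is single in $\pi$. The empty allocation is simple, so we can choose a simple $\pi$ maximizing $\sum_h g_h(\pi)$. By \eqref{eq:cover}, some contracts of $F$ block $\pi$. Let $c$ be one of them with the largest $f(c)$. Its doctor $d$ is single. \emph{Sign} $c$: add it to $\pi$ and delete the previous contract of its hospital, if any. The resulting allocation $\pi'\subseteq F$ is individually rational and gives the hospitals a strictly larger total, so it is not simple. Thus some $c'\in F$ blocks $\pi'$ although its doctor $d'$ is matched in $\pi'$. Neither $d'$ nor any hospital is worse off in $\pi'$ than in $\pi$, so $c'$ blocks $\pi$ too. Since $\pi$ is simple, $d'$ is single in $\pi$, which forces $d'=d$. But then $f(c')>f_d(\pi')=f(c)$, contrary to the choice of $c$.
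\end{proof}

\begin{remark}
Step 2 alone would not suffice. Let one doctor and one hospital, each worth $0$ when single, divide a unit of money. The empty allocation is blocked by the divisions $(1-t,t)$ with $0<t<1$, and none of these is best for the doctor. Step 1 is what makes a best blocking contract available.
\end{remark}

GL also compute approximately stable allocations. The exchange in Step 2 does this without a competition phase, in the manner of the ascending auction of Demange, Gale and Sotomayor (1986). Fix $\varepsilon>0$. Say that a contract $c$ between $d$ and $h$ \emph{improves} $\pi$ if $f(c)>f_d(\pi)$ and $g(c)\ge g_h(\pi)+\varepsilon$. Let $\overline g_h$ be the largest payoff of $h$ in any allocation.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:main}, start from the empty allocation and repeatedly sign an improving contract with the largest $f(c)$. After at most $\varepsilon^{-1}\sum_h(\overline g_h-\underline g_h)$ rounds, this reaches an individually rational allocation that no contract improves. In particular, no pair can both gain more than $\varepsilon$.
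\end{proposition}

\begin{proof}
For each doctor, $f$ attains its maximum on the compact set of her contracts with $g(c)\ge g_h(\pi)+\varepsilon$, if that set is non-empty. So a best improving contract exists whenever an improving one does. Initially, every improving contract belongs to a single doctor. The argument about $c'$ in Step 2, with ``improves'' for ``blocks'', shows that signing preserves this property. Each round also preserves individual rationality and raises the hospitals' total by at least $\varepsilon$.
\end{proof}

\section{No commitment}\label{sec:nash}

Partners who cannot commit can only agree on Nash equilibria. An allocation is \emph{Nash stable} if each couple plays an equilibrium of its game. It is \emph{pairwise-Nash stable} if it is individually rational and no pair can block it with an equilibrium.

\begin{theorem}
If each $G_{d,h}$ has continuous payoffs and a compact set of Nash equilibria, the allocations that are both Nash stable and pairwise-Nash stable form a non-empty compact set.
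\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $C_{d,h}$ the set of Nash equilibria of $G_{d,h}$.
\end{proof}

\section{Commitment}\label{sec:commit}

\subsection{Pairwise stability}

With binding contracts every profile is admissible. An allocation is \emph{pairwise stable} if it is so with respect to the family $(X_d\times Y_h)$. Call a profile of $G_{d,h}$ \emph{acceptable} if it pays at least $\underline f_d$ to $d$ and at least $\underline g_h$ to $h$.

\begin{theorem}\label{thm:commit}
Suppose that the payoffs are continuous. Suppose also that each $X_d\times Y_h$ contains a compact set $C_{d,h}$ such that every acceptable profile is weakly Pareto-dominated by a member of $C_{d,h}$. Then a pairwise stable allocation exists.
\end{theorem}

\begin{proof}
Take a pairwise stable allocation with respect to $(C_{d,h})$. Any profile blocking it would be acceptable, and a member of $C_{d,h}$ dominating that profile would block it too.
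\end{proof}

If the strategy sets are compact, take $C_{d,h}=X_d\times Y_h$. GL take the set of Pareto-optimal profiles and assume it compact. The domination hypothesis is implicit in their derivation.\footnote{It cannot simply be dropped. Take one doctor and two identical hospitals, all worth $0$ when single. The hospital chooses $y\in\{0\}\cup[1,\infty)$, and the payoffs are $(3,-1)$ if $y=0$ and $(2-1/y,\,y)$ otherwise. Only $y=0$ is Pareto-optimal, yet the doctor and a vacant hospital block every individually rational allocation.}

\subsection{Shapley--Shubik and Demange--Gale models}

In these models a couple's payoffs are continuous functions of a net transfer $t$, and the transfers acceptable to both partners form a bounded set. This set is also closed. Theorem~\ref{thm:commit} therefore applies, with $C_{d,h}$ consisting of the payments $(\max\{t,0\},\max\{-t,0\})$ for acceptable $t$.

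\section{Commitment with renegotiation proofness}\label{sec:reneg}

GL refine pairwise stability by a condition on unilateral deviations, and reach the refined solutions through an iterative process. For existence, one maximization can replace that process. The rules used below to select equilibria are GL's: maximize the potential, move towards the value, or favour a player who is below her minmax level.

\subsection{Renegotiation proofness}

In this part of their paper, GL count only pairs who are not matched to each other as blocking pairs. We use a separate name for that convention.

\begin{definition}
An individually rational allocation is \textbf{externally stable} if no contract between agents who are not partners blocks it. It is also \textbf{renegotiation proof} if every profitable change of strategy by one matched agent destroys external stability.
\end{definition}

Consider one game $(X,Y,f,g)$, and let $P\subseteq\mathbb R^2$ be its set of payoff pairs. For outside options $(f_0,g_0)$, put
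\[
Q(f_0,g_0):=\{(a,b)\in P: a\ge f_0,\ b\ge g_0\}.
\]

\begin{definition}
A profile is an $(f_0,g_0)$-\textbf{constrained Nash equilibrium} (CNE) if its payoff pair lies in $Q(f_0,g_0)$ and every profitable unilateral deviation leaves the other player with less than her outside option.
\end{definition}

\begin{definition}
Suppose $P$ is compact. A \textbf{guide} is an upper semicontinuous function $\psi:P\to\mathbb R$ such that, for all $(f_0,g_0)$, every maximizer of $\psi$ on $Q(f_0,g_0)$ is the payoff pair of an $(f_0,g_0)$-CNE.
\end{definition}

\begin{theorem}\label{thm:reneg}
If every $G_{d,h}$ has a compact payoff set $P_{d,h}$ and a guide, then an externally stable and renegotiation proof allocation exists.
\end{theorem}

\begin{proof}
Stability depends only on the matching and the payoffs. Apply Theorem~\ref{thm:main} with the points of $P_{d,h}$ as contracts, and let $\mu$ be the resulting matching. The externally stable points of $\prod_{(d,h)\in\mu}P_{d,h}$ form a non-empty set, which is compact as in Step 1. Choose one that maximizes the sum of the couples' guides.

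Fix $(d,h)\in\mu$ and hold everybody else's payoff fixed. Let $f_0$ be the supremum of $\underline f_d$ and of the numbers $f(c)$, where $c$ ranges over the contracts of $d$ that give some hospital $h'\ne h$ more than its current payoff. Define $g_0$ symmetrically. A payoff pair for $(d,h)$ preserves external stability exactly when it lies in $Q(f_0,g_0)$. The couple's current pair therefore maximizes its guide on $Q(f_0,g_0)$, so it is the payoff pair of an $(f_0,g_0)$-CNE.

Let every couple play such a CNE. No payoff changes, so neither do the outside options. Any profitable deviation now takes the couple out of $Q(f_0,g_0)$ and destroys external stability.
\end{proof}

\subsection{Feasible games}

GL call a game \emph{feasible} if it has an $(f_0,g_0)$-CNE whenever $Q(f_0,g_0)\neq\emptyset$. A game with a guide is thus feasible.

\begin{theorem}\label{thm:classes}
Each of the following games has a compact payoff set and a guide.
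\begin{enumerate}
\item Potential games with compact strategy sets, continuous payoffs and a continuous exact potential.
\item Strictly competitive games with compact connected strategy sets, continuous payoffs and a Nash equilibrium. Strict competition means here that $g=\theta\circ f$ with $\theta$ strictly decreasing. This includes continuous constant-sum games with a value on compact convex sets.
\item Infinitely repeated finite games with observed actions. The payoff is the limit of the expected average payoffs, for those profiles where this limit exists.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first two cases $P$ is a continuous image of a compact set. Throughout, $(a,b)$ denotes a maximizer of $\psi$ on $Q=Q(f_0,g_0)$.

\medskip\noindent\textbf{Potential games.} Let $\phi$ be the potential, and let $\psi(p)$ be the maximum of $\phi$ over the profiles with payoff pair $p$. The set $\{\psi\ge t\}$ is the image of the compact set $\{\phi\ge t\}$, so $\psi$ is upper semicontinuous. Take a profile with payoffs $(a,b)$ and potential $\psi(a,b)$. A profitable deviation raises $\phi$, so its payoff pair lies outside $Q$. The deviator has gained, so it is the partner who falls below her outside option.

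\medskip\noindent\textbf{Strictly competitive games.} Let $(x^*,y^*)$ be an equilibrium, let $w=f(x^*,y^*)$, and put $\psi(p_1,p_2)=-|p_1-w|$. If $a=w$, this equilibrium is the required CNE.

Suppose $a>w$. The continuous function $y\mapsto\max_x f(x,y)$ equals $w$ at $y^*$ and is at least $a$ somewhere. By connectedness it equals $a$ at some $y$. Let $x$ be a best reply to this $y$. Then $(x,y)$ pays $(a,b)$, and the doctor has no profitable deviation. A profitable deviation by the hospital gives the doctor some $a'<a$. If $a'\ge f_0$, then $a''=\max\{a',w\}$ is a value of $f$ with $f_0\le a''<a$. Hence $(a'',\theta(a''))$ lies in $Q$ and has a larger $\psi$ than $(a,b)$, which is impossible. So $a'<f_0$, and $(x,y)$ is a CNE.

The case $a<w$ is the mirror image, using $x\mapsto\max_y g(x,y)$ and $\min\{a',w\}$.

\medskip\noindent\textbf{Infinitely repeated games.} Here $P$ is the convex hull of the stage payoff pairs, each of its points being the limit average of a sequence of pure action pairs. Let $\alpha$ and $\beta$ be the mixed minmax levels of the doctor and the hospital, and put
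\[
\psi(p_1,p_2)=\min\{p_1,\alpha\}+\min\{p_2,\beta\}.
\]
We claim that if $b<\beta$, then no point of $Q$ gives the hospital more than $b$. A mixed equilibrium of the stage game pays at least $(\alpha,\beta)$. Its payoff pair has a larger $\psi$ than $(a,b)$, so it lies outside $Q$. Since $g_0\le b<\beta$, this forces $f_0>\alpha$. The first term of $\psi$ is then constant on $Q$, and the claim follows. The symmetric claim holds if $a<\alpha$.

As in the folk theorem (Aumann and Shapley, 1994), let the players follow a sequence of pure action pairs with limit average $(a,b)$. If $b\ge\beta$, the doctor answers any departure of the hospital by minmaxing it forever. If $b<\beta$, she ignores its departures. The hospital treats the doctor in the same way, according to whether $a\ge\alpha$.

Consider a deviation by the hospital. If $b\ge\beta$, its expected average over $K$ stages is at most $b+o(1)$, uniformly over deviations. If $b<\beta$, note that all expected averages and their limits lie in $P$. By the claim, any of them that gives the hospital more than $b$ gives the doctor less than $f_0$. The doctor's deviations are symmetric. The profile is thus a CNE, and these $K$-stage estimates also give GL's uniform version of the notion.
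\end{proof}

By Theorems~\ref{thm:reneg} and~\ref{thm:classes}, an externally stable and renegotiation proof allocation exists whenever each pair's game belongs to one of these classes. The class may differ from pair to pair.

\section{Conclusions}\label{sec:end}

The existence of pairwise stable allocations in matching games follows from one finite subcover and one exchange of partners. Renegotiation proofness, for the three classes above, costs one more maximization. That last argument concerns existence only. It says nothing about the convergence of GL's renegotiation process, and we do not know whether feasibility of all the games suffices in Theorem~\ref{thm:reneg}.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Alkan, A., and Gale, D. (1990). The core of the matching game. \emph{Games and Economic Behavior} 2, 203--212.

Aumann, R. J., and Shapley, L. S. (1994). Long-term competition: a game-theoretic analysis. In \emph{Essays in Game Theory}, Springer, 1--15.

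Bergstrom, T. C. (1975). Maximal elements of acyclic relations on compact sets. \emph{Journal of Economic Theory} 10, 403--404.

Crawford, V. P., and Knoer, E. M. (1981). Job matching with heterogeneous firms and workers. \emph{Econometrica} 49, 437--450.

Danilov, V. I. (2025). On the existence of stable contract systems. arXiv:2505.12721.

Danilov, V. I., and Shamkanov, D. S. (2025). A short way to stability. arXiv:2511.16104.

Demange, G., and Gale, D. (1985). The strategy structure of two-sided matching markets. \emph{Econometrica} 53, 873--888.

Demange, G., Gale, D., and Sotomayor, M. (1986). Multi-item auctions. \emph{Journal of Political Economy} 94, 863--872.

Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

Gale, D., and Shapley, L. S. (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

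Garrido-Lucero, F., and Laraki, R. (2020). Stable matching games. arXiv:2008.01680.

Gonczarowski, Y. A., Kominers, S. D., and Shorrer, R. I. (2019). To infinity and beyond: a general framework for scaling economic theories. arXiv:1906.10333.

Greinecker, M., and Kah, C. (2021). Pairwise stable matching in large economies. \emph{Econometrica} 89, 2929--2974.

Greinecker, M., and Vocke, K. (2026). Many-to-many stable matching in large economies. arXiv:2604.26902.

Kaneko, M. (1982). The central assignment game and the assignment markets. \emph{Journal of Mathematical Economics} 10, 205--232.

Kelso, A. S., and Crawford, V. P. (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1483--1504.

Quinzii, M. (1984). Core and competitive equilibria with indivisibilities. \emph{International Journal of Game Theory} 13, 41--60.

Shapley, L. S., and Shubik, M. (1971). The assignment game I: the core. \emph{International Journal of Game Theory} 1, 111--130.

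Sotomayor, M. (1996). A non-constructive elementary proof of the existence of stable marriages. \emph{Games and Economic Behavior} 13, 135--137.

Walker, M. (1977). On the existence of maximal elements. \emph{Journal of Economic Theory} 16, 470--474.

\endgroup

\end{document}
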